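\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\|#1\|}

\begin{document}

\title{Fractional Stochastic Equations with Time-independent Noise:\\
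A Short Proof of Solvability and Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorems of L.~Chen and Eisenberg on the solvability and the
exact moment asymptotics of space-time fractional equations driven by a time-independent
multiplicative Gaussian noise. The known proof rests on a large deviation theorem of Bass, X.~Chen
and Rosen. We prove the required limit directly: a smoothed Hilbert norm of the occupation measure
of a stable process is linearized on successive time blocks, and each block is estimated by the
Feynman--Kac formula. No large deviation principle and no compactification is used. In the critical
case, the same proof identifies the blow-up time of the $p$-th moment for every $p\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the fractional {\it stochastic partial differential equation}
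\begin{equation}\label{E:SPDE}
\begin{cases}
\left(\partial_t^b+\frac{\nu}{2}(-\Delta)^{a/2}\right)u(t,x)
   =I_t^r\left[\sqrt{\theta}\,u(t,x)\,\dot W(x)\right], & t>0,\ x\in\R^d,\\
u(0,\cdot)=1,\quad\text{and also}\quad \partial_tu(0,\cdot)=0\ \text{ if } b>1,
\end{cases}
\end{equation}
with parameters $a\in(0,2]$, $b\in(0,2)$, $r\ge0$ and $\nu,\theta>0$. The operator $\partial_t^b$ is
the {\it Caputo derivative}, and $I_t^r$ is the {\it Riemann--Liouville integral} (the identity if
$r=0$). The noise is centered Gaussian, with {\it correlation function} $\gamma$ and {\it spectral
density} $\varphi$:
\[
\E\left[W(\phi)^2\right]=\iint\phi(x)\phi(y)\gamma(x-y)\,\ud x\,\ud y
=\int_{\R^d}|\cF\phi(\xi)|^2\varphi(\xi)\,\ud\xi,\qquad \phi\in C_c^\infty(\R^d),
\]
where $\cF\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,\ud x$. The equation is understood in the mild form
\begin{equation}\label{E:Mild}
u(t,x)=1+\sqrt\theta\int_0^t\left(\int_{\R^d}G(t-s,x-y)u(s,y)\,W(\delta y)\right)\ud s,
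\end{equation}
with a {\it Skorohod} integral. By \cite[Theorem 4.1]{CHN19}, the fundamental solution $G(t,\cdot)$
is the radial function determined by
\begin{equation}\label{E:FG}
\cF G(t,\cdot)(\xi)=t^{b+r-1}E_{b,b+r}\left(-t^b\psi(\xi)\right),\qquad
\psi(\xi):=\frac\nu2|\xi|^a,
\end{equation}
where $E_{b,c}$ is the Mittag-Leffler function. We work under the two hypotheses of L.~Chen and
Eisenberg \cite{CE}. To the second we add white noise, which appears in many of their examples.

\begin{assumption}[Nonnegativity]\label{A:G}
$G\ge0$ on $(0,\infty)\times\R^d$. (Sufficient conditions are listed in \cite[Remark 1.2]{CE}.)
\end{assumption}

\begin{assumption}[Noise]\label{A:Noise}
Either $x\in\R^d$ is split into blocks $x_{(i)}\in\R^{d_i}$, $1\le i\le k$, and
\begin{equation}\label{E:gamma}
\gamma(x)=\prod_{i=1}^k|x_{(i)}|^{-\alpha_i},\qquad
\varphi(\xi)=C\prod_{i=1}^k|\xi_{(i)}|^{\alpha_i-d_i},\qquad
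\alpha_i\in(0,d_i),\quad \alpha:=\sum_{i=1}^k\alpha_i,
\end{equation}
or the noise is white: $\gamma=\delta_0$, $\varphi=(2\pi)^{-d}$ and $\alpha:=d$.
\end{assumption}

For the heat equation, X.~Chen \cite{Chen17} derived exact moment asymptotics from the Feynman--Kac
representation of the moments. Balan {\it et al} \cite{BCC22} treated the wave equation through the
Wiener chaos expansion, and \cite{CE} extended their method to \eqref{E:SPDE}. In both of these
papers, the hardest step is the growth rate of a certain symmetrized kernel; see \eqref{E:Key}
below. It is imported from Bass {\it et al} \cite{BCR09} (or from \cite{Chen07}, for white noise).
The proof there passes through a regularized periodic model and must then recover the variational
constant as the period grows. For the product kernels \eqref{E:gamma}, \cite[Theorem 3.5]{CE}
sketches the changes that this proof requires.

Two recent papers on the one-dimensional wave equation handle the corresponding step differently.
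Wang {\it et al} \cite{WXZ26}, for rough noise, apply the large deviation principle of Mukherjee and
Varadhan \cite{MV16} on a compactified space of Brownian occupation measures. Balan {\it et al}
\cite{BCW26}, for time-dependent noise, combine Gaussian isoperimetry, finite speed of propagation
and a growth theorem for deterministic waves. The Stratonovich version of \eqref{E:SPDE} is studied
in \cite{GSW26}. Our purpose is to show that, for \eqref{E:SPDE}, this step follows from an
elementary inequality for Hilbert norms and the Markov property, and to shorten the rest of the
argument as well.

\bigskip

To state the results, put $\cE_a(g,g):=(2\pi)^{-d}\int|\xi|^a|\cF g(\xi)|^2\ud\xi$, let $\cF_a$ be the
set of real functions $g$ with $\Norm{g}_{L^2}=1$ and $\cE_a(g,g)<\infty$, and define
\begin{equation}\label{E:M}
\cM_a:=\sup_{g\in\cF_a}\left\{\left\langle g^2*g^2,\gamma\right\rangle^{1/2}-\frac12\cE_a(g,g)\right\}.
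\end{equation}
We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$. The next two theorems are Theorems 1.6 and
1.7 of \cite{CE}, with the differences explained in Remark \ref{R:Compare}.

\begin{theorem}[Solvability]\label{T:Solv}
Let Assumptions \ref{A:G} and \ref{A:Noise} hold.

\noindent(1) If
\begin{equation}\label{E:Sub}
0<\alpha<\min\left(\frac ab[2(b+r)-1],\,2a\right),
\end{equation}
then \eqref{E:SPDE} has a unique global solution, and $\Norm{u(t,x)}_p<\infty$ for all $p\ge2$, $t>0$
and $x\in\R^d$.

\noindent(2) Suppose that
\begin{equation}\label{E:Crit}
0<\alpha=\frac ab[2(b+r)-1]\le d
\end{equation}
and $r\in[0,1/2)$. For $p\ge2$, set
\[
T_p:=\frac{\nu^{\alpha/a}}{2\theta(p-1)\cM_a^{(2a-\alpha)/a}}.
\]
\begin{enumerate}
\item[(2-i)] There is a unique solution on $(0,T_2)$. For all $p\ge2$ and $x\in\R^d$, the norm
$\Norm{u(t,x)}_p$ is finite if $t<T_p$ and infinite if $T_p<t<T_2$.
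\item[(2-ii)] If $t>T_2$, the second moment series \eqref{E:Second} diverges, and no solution extends
to time $t$.
\end{enumerate}

\noindent(3) If \eqref{E:Crit} holds with $r=1/2$, there is no solution on any time interval.
\end{theorem}

\begin{theorem}[Asymptotics]\label{T:Asym}
Let Assumptions \ref{A:G} and \ref{A:Noise} and condition \eqref{E:Sub} hold, and set
\[
\beta:=\frac{2(b+r)-b\alpha/a}{2(b+r)-b\alpha/a-1},\qquad t_p:=(p-1)^{1-1/\beta}\,t.
\]
Then, jointly in $p\ge2$ and $t>0$,
\begin{equation}\label{E:Asym}
\lim_{t_p\to\infty}t_p^{-\beta}\log\Norm{u(t,x)}_p=\Lambda,
\end{equation}
where
\[
\Lambda:=\frac12\left(\frac{2a}{2a(b+r)-b\alpha}\right)^\beta
\left(\theta\nu^{-\alpha/a}\cM_a^{\frac{2a-\alpha}{a}}\right)^{\frac{a}{2a(b+r)-b\alpha-a}}
\left(2(b+r)-\frac{b\alpha}{a}-1\right).
\]
\end{theorem}

The two halves of \eqref{E:Asym} are proved at the ends of Sections \ref{S:Upper} and
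\ref{S:Lower}. Freezing $p$ or $t$ gives:

\begin{corollary}
In the setting of Theorem \ref{T:Asym}, for fixed $p\ge2$ and for fixed $t>0$ respectively,
\[
\lim_{t\to\infty}t^{-\beta}\log\E|u(t,x)|^p=p(p-1)^{\beta-1}\Lambda,\qquad
\lim_{p\to\infty}p^{-\beta}\log\E|u(t,x)|^p=t^\beta\Lambda.
\]
\end{corollary}

\begin{remark}\label{R:Compare}
The further condition $\alpha<d$ in \cite{CE} is automatic under \eqref{E:gamma}. The 2021 version of
\cite{CE} includes $r=1/2$ in part (2); part (3) shows that this endpoint has to be removed. Blow-up
after $T_p$ is proved in \cite{CE} for $p=2$ only. For $p>2$, it is known for the heat equation
\cite{CDOT21} and was conjectured for the wave equation in \cite[Remark 1.10]{BCC22}. As in
\cite{CE}, the instant $t=T_p$ and the case $b=2$ are not treated.
\end{remark}

\begin{remark}[Sources of the ideas]
The Laplace transform in time and the test against a Wick exponential come from \cite{BCC22}, and the
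use of hypercontractivity from \cite{Le16,BCC22}. The moment identity \eqref{E:Kac} and the spectral
argument of Section \ref{S:Lower} are physical-space versions of steps in \cite{Chen07,BCR09}.
Truncating the kernel and then separating two paths by the Cauchy--Schwarz inequality is customary
for intersection local times; see \cite{Chen10,WXZ26}. The truncated Gaussian mixture that we use
also appears in \cite{BCW26}. Controlling a Hilbert norm through a smooth function of it, or through
an adapted direction, is familiar from martingale inequalities and online learning
\cite{Pinelis94,RS17}. What we believe to be new is the use of this last device in place of
compactness, in Proposition \ref{P:Smooth}.
\end{remark}

The paper has the following plan. Section \ref{S:Eg} contains two examples. Section \ref{S:Pre}
introduces the chaos kernels and states their growth rate, Theorem \ref{T:Key}. From it we deduce
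Theorem \ref{T:Solv} in Section \ref{S:Exist}. The upper bounds in Theorems \ref{T:Key} and
\ref{T:Asym} are proved in Section \ref{S:Upper}, and the lower bounds in Section \ref{S:Lower}. The
proof of Theorem \ref{T:Key} does not use Section \ref{S:Exist}. One truncation step is different
for white noise, and is given in the appendix.

\section{Examples on solvability and asymptotics}\label{S:Eg}

Both examples are taken from \cite{CE} and serve as checks on the constants. In both, $a=2$, $r=0$,
$d=1$ and the noise is white, so that $\cM_2=(3/4)6^{-1/3}$ by \cite[Lemma 7.2]{CL04}.

\begin{example}[A local solution]
For $b=2/3$, condition \eqref{E:Crit} holds, and the $p$-th moment blows up at
$T_p=4\sqrt{2\nu}/(3\theta(p-1))$.
\end{example}

\begin{example}[The heat equation]
For $b=1$, condition \eqref{E:Sub} holds, $\beta=3$ and $\Lambda=\theta^2/(24\nu)$. Hence
$\log\E|u(t,x)|^p\sim p(p-1)^2\theta^2t^3/(24\nu)$ as $(p-1)^2t^3\to\infty$.
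\end{example}

\section{Some preliminaries}\label{S:Pre}

Assumptions \ref{A:G} and \ref{A:Noise} are in force from now on, and
\[
\kappa:=b+r-\frac{b\alpha}{2a},\qquad \sigma:=\kappa-\frac12 .
\]
Thus \eqref{E:Sub} says that $\sigma>0$ and $\alpha<2a$. Under \eqref{E:Crit} we have $\sigma=0$ and
$\alpha=2a+\frac ab(2r-1)$.

\subsection{Skorohod integral and chaos kernels}

The kernel \eqref{E:gamma} is a mixture of Gaussians. Indeed, it is the case $J=(0,\infty)^k$ of
\begin{equation}\label{E:Mix}
\gamma_J(x):=\int_J\prod_{i=1}^k e^{-s_i|x_{(i)}|^2}\frac{s_i^{\alpha_i/2-1}}{\Gamma(\alpha_i/2)}\,\ud s,
\qquad J\subset(0,\infty)^k .
\end{equation}
The spectral density $\varphi_J$ of $\gamma_J$ is the corresponding mixture of Gaussian densities.
For $\eta=\gamma_J$ and nonnegative integrable functions $f,f'$ on $(\R^d)^n$, put
\[
\langle f,f'\rangle_\eta:=\iint f(\vec x)f'(\vec y)\prod_{j=1}^n\eta(x_j-y_j)\,\ud\vec x\,\ud\vec y\in[0,\infty].
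\]
By Tonelli's theorem and the case of Gaussian kernels,
\begin{equation}\label{E:Parseval}
\Norm{f}_\eta^2:=\langle f,f\rangle_\eta=\int|\cF f(\vec\xi\,)|^2\prod_{j=1}^n\varphi_J(\xi_j)\,\ud\vec\xi,
\end{equation}
and the Cauchy--Schwarz and Minkowski inequalities hold. For white noise,
$\langle\cdot,\cdot\rangle_\gamma$ is the inner product of $L^2$.

Let $\cH$ be the Hilbert space of the noise. A function $f$ as above belongs to $\cH^{\otimes n}$
exactly when $\Norm{f}_\gamma<\infty$, and this is its norm. Write $\widetilde f$ for its
symmetrization, $I_n$ for the multiple Wiener integral and $\delta$ for the Skorohod integral. We use
the following textbook facts \cite[Chapter 1]{Nualart06}.
\begin{enumerate}
\item[(a)] Distinct chaoses are orthogonal, $\Norm{I_n(f)}_2=\sqrt{n!}\,\Norm{\widetilde f}_\gamma$, and
$\Norm{I_n(f)}_p\le(p-1)^{n/2}\Norm{I_n(f)}_2$ for $p\ge2$.
\item[(b)] $\exp\big(W(h)-\frac12\Norm{h}_{\cH}^2\big)=\sum_{n\ge0}I_n(h^{\otimes n})/n!$ for $h\in\cH$.
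\item[(c)] An element $v=\sum_nI_n(v_n)$ of $L^2(\Omega;\cH)$, with $v_n\in\cH^{\otimes n}\otimes\cH$, is
Skorohod integrable if and only if $\sum_nI_{n+1}(v_n)$ converges in $L^2(\Omega)$. The sum is then
$\delta(v)$.
\end{enumerate}

\begin{definition}[Solution]
A {\it solution on $(0,T)$} is a field of square-integrable functionals $u(t,x)$ of $W$ such that
$G(t-s,x-\cdot)u(s,\cdot)$ is Skorohod integrable for $0<s<t<T$ and $x\in\R^d$, and \eqref{E:Mild}
holds, the time integral being taken in $L^2(\Omega)$. It is {\it global} if $T=\infty$.
\end{definition}

Iterating \eqref{E:Mild} produces the kernels $f_0=1$ and
\[
f_n(x_1,\dots,x_n;x,t):=\int_{\{s_j>0,\ s_1+\dots+s_n<t\}}\prod_{j=1}^nG(s_j,x_j-x_{j-1})\,\ud\vec s,
\qquad x_0:=x,
\]
which satisfy
\begin{equation}\label{E:Rec}
f_{n+1}(y,\cdot\,;x,t)=\int_0^tG(t-s,x-y)f_n(\cdot\,;y,s)\,\ud s .
\end{equation}
Changing $x$ only translates a kernel, and we abbreviate $f_n(t):=f_n(\cdot\,;0,t)$.

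For $0<b<2$, $c>0$ and $\lambda\ge0$, one has $|E_{b,c}(-\lambda)|\le C/(1+\lambda)$, and the Laplace
transform of $t^{c-1}E_{b,c}(-\lambda t^b)$ at $s>0$ is $s^{b-c}/(s^b+\lambda)$; see
\cite[Section 1.2]{Podlubny99}. Hence \eqref{E:FG} gives $|\cF G(1,\cdot)|\le C/(1+\psi)$ and
\begin{equation}\label{E:L}
L(x):=\int_0^\infty e^{-t}G(t,x)\,\ud t=\int_0^\infty e^{-t}q_t(x)\,\ud t\quad\text{a.e.},
\qquad \cF L=\frac1{1+\psi}.
\end{equation}
Here $q_t$ is the symmetric stable density with $\cF q_t=e^{-t\psi}$. It is continuous and strictly
positive, so $L$ is bounded away from zero on compact sets. Since
$\int_{|\xi|\le s}\varphi(\xi)\,\ud\xi=Cs^\alpha$, we see from \eqref{E:Parseval} that
\begin{equation}\label{E:Lfinite}
\Norm{L}_\gamma<\infty\iff\alpha<2a,\qquad\text{and}\qquad \Norm{G(1,\cdot)}_\gamma\le C\Norm{L}_\gamma .
\end{equation}

The Laplace transform of the $n$-th kernel does not depend on $b$ or $r$:
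\[
L_n(x_1,\dots,x_n):=\int_0^\infty e^{-t}f_n(x_1,\dots,x_n;0,t)\,\ud t=\prod_{j=1}^nL(x_j-x_{j-1}),\qquad x_0:=0.
\]
For $\eta=\gamma$ or $\eta=\gamma_J$, it obeys the crude bound
\begin{equation}\label{E:Crude}
\Norm{\widetilde L_n}_\eta\le\Norm{L_n}_\eta\le\Norm{L}_\eta^n .
\end{equation}
To see this, integrate out $(x_n,y_n),\dots,(x_1,y_1)$ in turn, using each time that
$\langle L(\cdot-x),L(\cdot-y)\rangle_\eta\le\Norm{L}_\eta^2$.

Upper bounds on moments will involve $\Norm{\widetilde f}_\gamma$, and lower bounds the smaller
quantity
\[
[f]_\gamma:=\sup\left\{\langle f,h^{\otimes n}\rangle_\gamma:\ h\in C_c^\infty(\R^d),\ h\ge0,\ \Norm{h}_\gamma=1\right\}
\le\Norm{\widetilde f}_\gamma .
\]

\begin{lemma}\label{L:Scale}
For $n\ge1$ and $t>0$,
\begin{equation}\label{E:Scale}
\Norm{\widetilde f_n(t)}_\gamma=t^{\kappa n}\Norm{\widetilde f_n(1)}_\gamma,\quad
[f_n(t)]_\gamma=t^{\kappa n}[f_n(1)]_\gamma,\quad
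\Norm{G(t,\cdot)}_\gamma=t^{\kappa-1}\Norm{G(1,\cdot)}_\gamma .
\end{equation}
If $\kappa>0$, then moreover
\begin{equation}\label{E:Transfer}
\frac{[L_n]_\gamma}{\Gamma(\kappa n+1)}\le[f_n(1)]_\gamma\le\Norm{\widetilde f_n(1)}_\gamma
\le\left(\frac e{\kappa n}\right)^{\kappa n}\Norm{\widetilde L_n}_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $c=t^{b/a}$. By \eqref{E:FG}, $G(ts,x)=t^{b+r-1}c^{-d}G(s,x/c)$, and so
$f_n(t)=t^{n(b+r)}c^{-nd}f_n(\cdot/c\,;0,1)$. The dilation $f\mapsto c^{-nd}f(\cdot/c)$ multiplies both
$\Norm{f}_\gamma$ and $[f]_\gamma$ by $c^{-n\alpha/2}$. This proves \eqref{E:Scale}.

The first inequality in \eqref{E:Transfer} follows from
$[L_n]_\gamma\le\int_0^\infty e^{-t}[f_n(t)]_\gamma\,\ud t$. Since $G\ge0$, the kernel $f_n(t)$ increases
with $t$, whence $f_n(t)\le e^tL_n$ pointwise. As $\gamma\ge0$, this gives
$t^{\kappa n}\Norm{\widetilde f_n(1)}_\gamma\le e^t\Norm{\widetilde L_n}_\gamma$. Take $t=\kappa n$.
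\end{proof}

\subsection{Variational constants and the growth of the kernels}

Define $\rho\in(0,\infty]$ by
\begin{equation}\label{E:rho}
\sqrt\rho:=\sup_{0<Q(g)<\infty}\frac{\Norm{g^2}_\gamma}{Q(g)},\qquad
Q(g):=\Norm{g}_{L^2}^2+\frac\nu2\cE_a(g,g)=(2\pi)^{-d}\int(1+\psi)|\cF g|^2\,\ud\xi,
\end{equation}
where $g$ is real. By density and Fatou's lemma, it suffices to take $g\in C_c^\infty(\R^d)$.

\begin{lemma}\label{L:rhoM}
If $\alpha<2a$, then $\rho=\nu^{-\alpha/a}\cM_a^{(2a-\alpha)/a}$.
\end{lemma}

\begin{proof}
For $g\in\cF_a$ we have
$\langle g^2*g^2,\gamma\rangle=\langle g^2,g^2(-\,\cdot)\rangle_\gamma\le\Norm{g^2}_\gamma^2$, with equality
if $g$ is even. The even function $g_*:=\cF^{-1}|\cF g|\in\cF_a$ has the same energy as $g$, and
$|\cF(g^2)|\le\cF(g_*^2)$, so that $\Norm{g^2}_\gamma\le\Norm{g_*^2}_\gamma$. Therefore
$\cM_a=\sup_{g\in\cF_a}\{\Norm{g^2}_\gamma-\frac12\cE_a(g,g)\}$.

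Let $c,s>0$. Replacing $g$ by $s^{d/2}g(s\,\cdot)$ in \eqref{E:rho} shows that $\sqrt\rho\le c$ if and
only if
\[
\Norm{g^2}_\gamma-\tfrac12\,c\nu s^{a-\alpha/2}\,\cE_a(g,g)\le cs^{-\alpha/2}\qquad\text{for all }g\in\cF_a .
\]
When $s$ is chosen so that $c\nu s^{a-\alpha/2}=1$, this reads
$\cM_a\le(c^2\nu^{\alpha/a})^{a/(2a-\alpha)}$. Since $c$ is arbitrary, the lemma follows.
\end{proof}

The next theorem is the core of the paper. Its second limit is the one that \cite{BCC22,CE} take
from \cite{BCR09}.

\begin{theorem}\label{T:Key}
If $\alpha<2a$, then $\rho<\infty$ and
\begin{equation}\label{E:Key}
\lim_{n\to\infty}[L_n]_\gamma^{1/n}=\lim_{n\to\infty}\Norm{\widetilde L_n}_\gamma^{1/n}=\sqrt\rho .
\end{equation}
\end{theorem}

\begin{proof}
We have $[L_n]_\gamma\le\Norm{\widetilde L_n}_\gamma\le\Norm{L}_\gamma^n$. The lower bound
\eqref{E:Lower}, proved in Section \ref{S:Lower}, therefore gives $\sqrt\rho\le\Norm{L}_\gamma<\infty$.
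Together with the upper bound \eqref{E:Upper}, proved in Section \ref{S:Upper}, it gives
\eqref{E:Key}.
\end{proof}

Set $A_0:=1$ and, for $n\ge1$,
\[
A_n:=\sqrt{n!}\,\Norm{\widetilde f_n(1)}_\gamma,\qquad B_n:=(n/e)^{n/2}\,[f_n(1)]_\gamma .
\]
If $\alpha<2a$ and $\kappa>0$, then \eqref{E:Transfer}, \eqref{E:Key} and Stirling's formula yield
\begin{equation}\label{E:AB}
\lim_{n\to\infty}(n/e)^\sigma A_n^{1/n}=\lim_{n\to\infty}(n/e)^\sigma B_n^{1/n}=R:=\kappa^{-\kappa}\sqrt\rho .
\end{equation}

\section{Existence and uniqueness of the solution}\label{S:Exist}

The first lemma is standard (compare \cite[Theorem 2.2]{BCC22}). We include its short proof.

\begin{lemma}\label{L:Chaos}
Any solution on $(0,T)$ is given by $u(t,x)=\sum_{n\ge0}\theta^{n/2}I_n(f_n(\cdot\,;x,t))$. In
particular it is unique, and
\begin{equation}\label{E:Second}
\E\left[u(t,x)^2\right]=\sum_{n\ge0}\theta^nn!\,\Norm{\widetilde f_n(t)}_\gamma^2
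=\sum_{n\ge0}A_n^2\,\theta^nt^{2\kappa n}.
\end{equation}
Conversely, if $\alpha<2a$, $\kappa>0$ and $\sum_nA_n(\sqrt\theta\,t^\kappa)^n<\infty$ for all $t<T$, then
the chaos series is a solution on $(0,T)$.
\end{lemma}

\begin{proof}
A solution has mean one. Projecting \eqref{E:Mild} on the successive chaoses, and using (c) and
\eqref{E:Rec}, identifies its kernels by induction.

Conversely, define $u$ by the series, and let $s<t<T$. The kernels of $G(t-s,x-\cdot)u(s,\cdot)$ are
$v_n(\cdot,y)=\theta^{n/2}G(t-s,x-y)\widetilde f_n(\cdot\,;y,s)$. Since
$\langle\widetilde f_n(\cdot\,;y,s),\widetilde f_n(\cdot\,;y',s)\rangle_\gamma\le\Norm{\widetilde f_n(s)}_\gamma^2$,
we have
$\Norm{v_n}_\gamma\le\theta^{n/2}\Norm{G(t-s,\cdot)}_\gamma\Norm{\widetilde f_n(s)}_\gamma$. By
\eqref{E:Lfinite} and \eqref{E:Scale},
\[
\sum_{n\ge0}\sqrt{(n+1)!}\,\Norm{v_n}_\gamma\le C(t-s)^{\kappa-1}\sum_{n\ge0}\sqrt{n+1}\,A_n(\sqrt\theta\,t^\kappa)^n .
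\]
The right side is finite because $t<T$, and it is integrable over $s\in(0,t)$. So (c) applies, we
may integrate in $s$ term by term, and \eqref{E:Rec} gives \eqref{E:Mild}.
\end{proof}

Both main theorems are read off from \eqref{E:AB} and the following two-sided bound.

\begin{lemma}\label{L:Moments}
Let $u$ be a solution on $(0,T)$, let $t<T$ and $p\ge2$, and put $z:=\sqrt{\theta(p-1)}\,t^\kappa$. Then
\begin{equation}\label{E:Moments}
\sup_{n\ge1}B_nz^n\le\Norm{u(t,x)}_p\le\sum_{n\ge0}A_nz^n .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from the triangle inequality, (a) and \eqref{E:Scale}. For the lower bound,
take $h$ as in the definition of $[\,\cdot\,]_\gamma$, and let $Y:=\exp(\lambda W(h)-\lambda^2/2)$ with
$\lambda:=\sqrt{(p-1)n}$. Then $\Norm{Y}_{p/(p-1)}=e^{n/2}$. By H\"older's inequality and (b),
\[
e^{n/2}\Norm{u(t,x)}_p\ge\E[u(t,x)Y]
=\sum_{m\ge0}(\lambda\sqrt\theta)^m\left\langle f_m(\cdot\,;x,t),h^{\otimes m}\right\rangle_\gamma .
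\]
All terms are nonnegative. Keep the term $m=n$, take the supremum over $h$, and use \eqref{E:Scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Solv}]
(1) Here $\sigma>0$, so $A_n^{1/n}\to0$ by \eqref{E:AB}, and $\sum_nA_nz^n$ converges for every $z$.
Apply the two lemmas.

(2) Here $\alpha<2a$, $\sigma=0$ and $\kappa=1/2$. Thus $A_n^{1/n}$ and $B_n^{1/n}$ both tend to
$R=\sqrt{2\rho}$, and $(Rz)^2=t/T_p$ by Lemma \ref{L:rhoM}. Consequently $\sum_nA_nz^n<\infty$ if
$t<T_p$, whereas $A_nz^n$ and $B_nz^n$ tend to infinity if $t>T_p$. With $p=2$, Lemma \ref{L:Chaos}
gives existence and uniqueness on $(0,T_2)$, as well as (2-ii). Lemma \ref{L:Moments} gives the rest
of (2-i).

(3) Here $\alpha=2a$ and $\kappa=1/2$. If there were a solution, its first chaos kernel would lie in
$\cH$. By \eqref{E:Scale} we would get
$\Norm{L}_\gamma\le\int_0^\infty e^{-t}t^{1/2}\Norm{f_1(1)}_\gamma\,\ud t<\infty$, contradicting
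\eqref{E:Lfinite}.
\end{proof}

\section{Upper bound of the asymptotics}\label{S:Upper}

The main task of this section is to prove, for $\alpha<2a$, that
\begin{equation}\label{E:Upper}
\limsup_{n\to\infty}\Norm{\widetilde L_n}_\gamma^{2/n}\le\rho .
\end{equation}
We may assume that $\rho<\infty$.

Let $X$ be the stable process with transition densities $q_t$. It starts at $x$ under $\E_x$, and at
$0$ under $\E$. Let $\tau$ be an independent exponential time of mean one, and let $(X',\tau')$ be an
independent copy of $(X,\tau)$. For a kernel $\eta$ that is nonnegative or bounded, set
\[
Z(\eta):=\int_0^\tau\int_0^{\tau'}\eta(X_s-X'_{s'})\,\ud s'\,\ud s .
\]
Ordering the times and using \eqref{E:L}, we get Kac's formula
$\E\int_{[0,\tau]^n}F(X_{s_1},\dots,X_{s_n})\,\ud\vec s=n!\int F\,\widetilde L_n\,\ud\vec x$, for $F$
nonnegative or bounded. Applied to both paths, it gives
\begin{equation}\label{E:Kac}
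\E\left[Z(\eta)^n\right]=(n!)^2\iint\widetilde L_n(\vec x)\widetilde L_n(\vec y)\prod_{j=1}^n\eta(x_j-y_j)\,\ud\vec x\,\ud\vec y .
\end{equation}
We begin with regular kernels.

\begin{proposition}\label{P:Smooth}
Let $\varphi_0$ be even, bounded and integrable, with $0\le\varphi_0\le\varphi$, and let
$\eta(x)=\int e^{ix\cdot\xi}\varphi_0(\xi)\,\ud\xi$. Then
\[
\limsup_{n\to\infty}\,(n!)^{-2/n}\Norm{Z(\eta)}_n\le\rho .
\]
\end{proposition}

\begin{proof}
In this proof, $\Norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ without subscripts refer to $L^2(\R^d)$.
Define a real even function $K\in L^2(\R^d)$ by $\cF K=((2\pi)^d\varphi_0/\rho)^{1/2}$, so that
$\eta=\rho\,K*K$. Put
\[
\ell_t:=\int_0^tK(\cdot-X_s)\,\ud s\in L^2(\R^d),
\]
and define $\ell'_t$ from $X'$ in the same way. Then
\begin{equation}\label{E:ell}
Z(\eta)=\rho\,\langle\ell_\tau,\ell'_{\tau'}\rangle\qquad\text{and}\qquad
\Norm{\ell_t-\ell_s}\le\Norm{K}\,|t-s| .
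\end{equation}

{\medskip\bf\noindent Step 1.~} We first estimate $\ell_T$ in a fixed direction. The claim is that,
for some constant $C_0$,
\begin{equation}\label{E:Linear}
\E_x\,e^{\langle h,\ell_T\rangle}\le C_0\,e^T\qquad\text{whenever }\Norm{h}\le1,\ x\in\R^d,\ T\ge1 .
\end{equation}
We have $\langle h,\ell_T\rangle=\int_0^TV(X_s)\,\ud s$ with $V:=K*h$, and
$\Norm{V}_{L^\infty}\le\Norm{K}$, $\Norm{V}\le\Norm{\cF K}_{L^\infty}$. Since $\varphi_0\le\varphi$, the
definition \eqref{E:rho} of $\rho$ gives
\[
\int Vg^2\,\ud x=\langle h,K*g^2\rangle\le\Norm{K*g^2}\le\rho^{-1/2}\Norm{g^2}_\gamma
\le\Norm{g}^2+\frac\nu2\cE_a(g,g).
\]
Thus the self-adjoint operator $V-\frac\nu2(-\Delta)^{a/2}$ is bounded above by $1$, and its semigroup
$P_s$ has norm at most $e^s$ on $L^2(\R^d)$. By the Feynman--Kac formula for bounded potentials,
\[
P_sf(x)=\E_x\left[e^{\int_0^sV(X_{s'})\ud s'}f(X_s)\right],
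\]
and we use this expression also for $f=1$. Differentiating the exponential in $s$ gives
$P_t1=1+\int_0^tP_sV\,\ud s$, so $\Norm{P_t1-1}\le\Norm{V}e^t$. By the Markov property at time $1$,
\[
P_T1(x)\le e^{\Norm{V}_{L^\infty}}\int q_1(y-x)\,P_{T-1}1(y)\,\ud y
\le e^{\Norm{K}}\left(1+\Norm{q_1}\,\Norm{\cF K}_{L^\infty}\,e^T\right).
\]
This proves \eqref{E:Linear}.

{\medskip\bf\noindent Step 2.~} We now pass from a fixed direction to the norm. Fix $T\ge1$, and let
$\Phi(v):=(T^4+\Norm{v}^2)^{1/2}$ for $v\in L^2(\R^d)$. By concavity of the square root,
\begin{equation}\label{E:Concave}
\Phi(v+w)\le\Phi(v)+\frac{2\langle v,w\rangle+\Norm{w}^2}{2\Phi(v)}
\le\Phi(v)+\left\langle\frac v{\Phi(v)},w\right\rangle+\frac{\Norm{w}^2}{2T^2}.
\end{equation}
Take $v=\ell_{jT}$ and $w=\ell_{(j+1)T}-\ell_{jT}$. The last term is at most $\Norm{K}^2/2$, by
\eqref{E:ell}. The direction $v/\Phi(v)$ lies in the unit ball and is determined by the path up to time
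$jT$. Conditioning on that path and using \eqref{E:Linear}, we obtain
\[
\E\,e^{\Phi(\ell_{(j+1)T})}\le C_1e^T\,\E\,e^{\Phi(\ell_{jT})},\qquad C_1:=C_0\,e^{\Norm{K}^2/2}.
\]
Hence $\E\,e^{\Norm{\ell_{jT}}}\le e^{T^2}(C_1e^T)^j$ for all $j\ge0$. The constant $C_1$ does not depend
on $T$. Given $\varepsilon>0$, we can therefore choose $T$ with $C_1\le e^{\varepsilon T}$. Using
\eqref{E:ell} between consecutive multiples of $T$, we conclude that
\[
\E\,e^{\Norm{\ell_t}}\le C_\varepsilon\,e^{(1+\varepsilon)t}\qquad\text{for all }t\ge0 .
\]

{\medskip\bf\noindent Step 3.~} Let $\lambda:=1/(1+2\varepsilon)$. By Jensen's inequality,
\[
\E\,e^{\lambda\Norm{\ell_\tau}}\le\int_0^\infty e^{-t}\left(C_\varepsilon e^{(1+\varepsilon)t}\right)^\lambda\ud t=:C<\infty,
\]
so $\E\Norm{\ell_\tau}^n\le C\,n!\,(1+2\varepsilon)^n$ for all $n$. By \eqref{E:ell} and independence,
\[
\E|Z(\eta)|^n\le\rho^n\left(\E\Norm{\ell_\tau}^n\right)^2\le C^2(n!)^2(1+2\varepsilon)^{2n}\rho^n .
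\]
Take $n$-th roots, and let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{E:Upper}]
Let $\gamma$ be as in \eqref{E:gamma}; for white noise, see Section \ref{S:App}. Take $J=[1/N,N]^k$ in
\eqref{E:Mix}. Then $Z(\gamma)=Z(\gamma_J)+Z(\gamma_{J^c})$. By Minkowski's inequality, \eqref{E:Kac} and
\eqref{E:Crude},
\[
\Norm{\widetilde L_n}_\gamma^{2/n}=(n!)^{-2/n}\Norm{Z(\gamma)}_n
\le(n!)^{-2/n}\Norm{Z(\gamma_J)}_n+\Norm{L}_{\gamma_{J^c}}^2 .
\]
Proposition \ref{P:Smooth} applies to $\varphi_0=\varphi_J$. Hence
\[
\limsup_{n\to\infty}\Norm{\widetilde L_n}_\gamma^{2/n}
\le\rho+\int\frac{\varphi(\xi)-\varphi_J(\xi)}{(1+\psi(\xi))^2}\,\ud\xi .
\]
The integral tends to zero as $N\to\infty$, by \eqref{E:Lfinite} and dominated convergence.
\end{proof}

We turn to the moments. Under \eqref{E:Sub}, we have $\beta=\kappa/\sigma$, and the variable of Lemma
\ref{L:Moments} is $z=\sqrt\theta\,t_p^\kappa$. So, by Lemma \ref{L:rhoM},
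\begin{equation}\label{E:Const}
\sigma(Rz)^{1/\sigma}=\tfrac12(2\kappa-1)\,\kappa^{-\beta}(\theta\rho)^{1/(2\kappa-1)}\,t_p^\beta=\Lambda\,t_p^\beta .
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{E:Asym}]
Let $R<R_1<R_2$. By \eqref{E:AB}, $A_n\le CR_1^n(e/n)^{\sigma n}$ for $n\ge1$. For $w>0$, the maximum of
$w^y(e/y)^{\sigma y}$ over $y>0$ is $\exp(\sigma w^{1/\sigma})$. Taking $w=R_2z$, we deduce from
\eqref{E:Moments} that
\[
\Norm{u(t,x)}_p\le1+C\exp\left(\sigma(R_2z)^{1/\sigma}\right)\sum_{n\ge1}(R_1/R_2)^n,
\]
with $C$ independent of $p$, $t$ and $x$. Use \eqref{E:Const}, and let $t_p\to\infty$ and then
$R_2\downarrow R$.
\end{proof}

\section{Lower bound of the asymptotics}\label{S:Lower}

The remaining part of Theorem \ref{T:Key} is the bound
\begin{equation}\label{E:Lower}
\liminf_{n\to\infty}\,[L_n]_\gamma^{1/n}\ge\sqrt\rho,
\end{equation}
in which $\rho$ is not assumed to be finite.

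\begin{proof}[Proof of \eqref{E:Lower}]
Fix a nonzero real $g\in C_c^\infty(\R^d)$, and set
\[
h:=\frac{g^2}{\Norm{g^2}_\gamma},\qquad V:=\gamma*h,\qquad \phi:=\sqrt V\,g,\qquad
Sf:=\sqrt V\,\big(L*(\sqrt Vf)\big).
\]
The function $V$ is bounded and nonnegative, and $0\le\cF L\le1$. So $S$ is a bounded, nonnegative,
self-adjoint operator on $L^2(\R^d)$. Also $\Norm{\phi}_{L^2}^2=\int Vg^2\,\ud x=\Norm{g^2}_\gamma$. By the
Cauchy--Schwarz inequality in Fourier space,
\[
\Norm{\phi}_{L^2}^4=\langle Vg,g\rangle_{L^2}^2\le\langle Vg,L*(Vg)\rangle_{L^2}\,Q(g)
=\langle\phi,S\phi\rangle_{L^2}\,Q(g).
\]
Jensen's inequality for the spectral measure of $S$ at $\phi$ now gives
\[
\langle\phi,S^{n-1}\phi\rangle_{L^2}
\ge\Norm{\phi}_{L^2}^2\left(\frac{\langle\phi,S\phi\rangle_{L^2}}{\Norm{\phi}_{L^2}^2}\right)^{n-1}
\ge Q(g)\left(\frac{\Norm{g^2}_\gamma}{Q(g)}\right)^n .
\]
Since $L$ is bounded away from zero on the support of $g$, there is $c>0$ such that
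$L(x)\ge c\,g(x)g(y)$ for all $x,y$. Using this with $x=x_1$ and $y=x_n$, we get
\[
[L_n]_\gamma\ge\langle L_n,h^{\otimes n}\rangle_\gamma
=\int L(x_1)\prod_{j=2}^nL(x_j-x_{j-1})\prod_{j=1}^nV(x_j)\,\ud\vec x
\ge c\,\langle\phi,S^{n-1}\phi\rangle_{L^2}.
\]
Hence $\liminf_n[L_n]_\gamma^{1/n}\ge\Norm{g^2}_\gamma/Q(g)$. Take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{E:Asym}]
Let $0<R_1<R$ and $n:=\lfloor(R_1z)^{1/\sigma}\rfloor$. When $z$ is large, \eqref{E:Moments} and
\eqref{E:AB} give
\[
\Norm{u(t,x)}_p\ge B_nz^n\ge(R_1z)^n(e/n)^{\sigma n}\ge e^{\sigma n}.
\]
Use \eqref{E:Const}, and let $t_p\to\infty$ and then $R_1\uparrow R$. This completes the proof of
Theorem \ref{T:Asym}.
\end{proof}

\section{Appendix}\label{S:App}

\begin{proof}[Proof of \eqref{E:Upper} for white noise]
Here $d<2a$, so $\cF L\in L^2(\R^d)$. We replace the splitting of \eqref{E:Mix} by a frequency cutoff.
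For a bounded symmetric Borel set $D\subset\R^d$, let
$\eta_D(x):=(2\pi)^{-d}\int_De^{ix\cdot\xi}\,\ud\xi$, a bounded real kernel. By \eqref{E:Kac} and the
triangle inequality in $L^2(D^m)$,
\begin{equation}\label{E:White}
\frac{\E\left[Z(\eta_D)^m\right]}{(m!)^2}=(2\pi)^{-md}\int_{D^m}|\cF\widetilde L_m|^2\,\ud\vec\xi
\le(2\pi)^{-md}\int_{D^m}\prod_{j=1}^m|\cF L(\zeta_j)|^2\,\ud\vec\xi,
\end{equation}
where $\zeta_j:=\xi_j+\dots+\xi_m$. Let $D_N:=\{|\xi|\le N\}$, and take $D=D_M\setminus D_N$ with $M>N$,
and $m=2n$. Change variables to $\vec\zeta$, and keep only the constraints
$|\zeta_{2j-1}-\zeta_{2j}|>N$ for $1\le j\le n$. The right side of \eqref{E:White} is then at most
$\varepsilon_N^{2n}$, where
\[
\varepsilon_N^2:=(2\pi)^{-2d}\iint_{|\zeta-\zeta'|>N}|\cF L(\zeta)|^2|\cF L(\zeta')|^2\,\ud\zeta\,\ud\zeta'
\longrightarrow0\qquad\text{as }N\to\infty .
\]
Since $(2n)!\le4^n(n!)^2$, it follows that
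$\Norm{Z(\eta_D)}_n\le\Norm{Z(\eta_D)}_{2n}\le4(n!)^{2/n}\varepsilon_N$. Apply Minkowski's inequality to
$Z(\eta_{D_M})=Z(\eta_{D_N})+Z(\eta_D)$, and let $M\to\infty$. By the equality in \eqref{E:White} and
Plancherel's theorem,
\[
\Norm{\widetilde L_n}_{L^2}^{2/n}\le(n!)^{-2/n}\Norm{Z(\eta_{D_N})}_n+4\varepsilon_N .
\]
Proposition \ref{P:Smooth} applies to $\varphi_0=(2\pi)^{-d}\mathbf 1_{D_N}$. Let $n\to\infty$ and then
$N\to\infty$.
\end{proof}

\end{document}
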